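\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\frakb}{\mathfrak{b}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cpg}{\C_p[G]}
\newcommand{\catg}{\mathcal{C}(\Gamma)}
\newcommand{\tK}{\tilde{K}}
\newcommand{\ot}{\otimes}

\begin{document}

\title[2-cocycles for disjoint triples]{An elementary construction of the
2-cocycles attached to disjoint Belavin-Drinfeld triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hodges attached to each disjoint Belavin-Drinfeld triple a 2-cocycle on a
multi-parameter quantized function algebra. A short proof of his theorem is
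given, which starts from the defining relations and uses only linear algebra
and one fact about $\mathfrak{sl}(2)$. It needs neither the duality between the
quantum Borel subalgebras nor the universal $R$-matrix.
\end{abstract}

\maketitle

\section{Introduction}

In \cite[Theorem 3.5]{H}, Hodges showed that a disjoint triple
$(\tau,\Pi_1,\Pi_2)$ in the sense of Belavin and Drinfeld \cite{BD}, together
with a compatible alternating form, determines a 2-cocycle on the
multi-parameter quantum group $\cpg$. Twisting by these cocycles yields
nonstandard quantum groups, among them the Cremmer-Gervais quantization of
$SL(3)$ \cite{CG}. Here we prove the theorem directly from the defining
relations, for every connected semi-simple $G$ and every nonzero complex $q$
that is not a root of unity.

Hodges restricts functions to two commuting quantum Borel subalgebras. Using
the nondegenerate Hopf pairing and \cite[Proposition 4.6]{HLT}, he identifies
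the images with enlarged opposite Borel subalgebras, and he then pulls back the
cocycle of a skew pairing \cite{DT}. The shortest route found since is to take
the canonical element of the pairing, or equivalently the universal $R$-matrix
attached to $\Pi_1$, and to move one of its legs by $\tau$. This was done in
type $A$ by Kulish and Mudrov \cite{KM} and by Etingof and Schedler \cite{ES}.
Formulas for arbitrary triples were given by Etingof, Schedler and Schiffmann
\cite{ESS} and by Isaev and Ogievetsky \cite{IO}. In all these proofs the
cocycle is supplied by a substantial quoted theorem, namely the duality of the
two quantum Borel subalgebras or the existence of the universal $R$-matrix.

We replace that theorem by a short induction. On a pair of finite dimensional
modules the cocycle solves an overdetermined linear system, which in each degree
$\nu$ has an $F$-equation and an $E$-equation for every root in $\Pi_1$. Since
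$(\nu,\nu)>0$, one of these roots satisfies $(\nu,\alpha)>0$. By
$\mathfrak{sl}(2)$-theory, bracketing with $E_\alpha$ is then injective on the
second leg, and bracketing with $F_{\tau\alpha}$ is injective on the first. The
former fact produces a common solution of all the $F$-equations, and the latter
shows that it solves all the $E$-equations. No pairing, double, PBW basis,
Serre relation or complete reducibility theorem enters, and no result is quoted.
Because Hodges states his theorem in terms of the pairing, we check afterwards
that his formula gives our cocycle. Even there, nondegeneracy is not used.

Several ingredients are borrowed. The two commuting subalgebras are Hodges's
idea. The passage from Lemma \ref{factor} to the cocycle identity goes back to
Reshetikhin and Semenov-Tian-Shansky \cite{RS} and is used in \cite{KM}. The
linear system is a version of the one characterizing the quasi-$R$-matrix
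\cite[Theorem 4.1.2]{Lu}, and recursions of this kind also occur in \cite{Fr}.
The uniqueness argument and the skew derivations in Proposition \ref{compare}
are standard \cite{Ja,Lu}. Our contribution is the existence argument in Lemma
\ref{key}, which we have not seen elsewhere.

\section{Multi-parameter quantum groups}

We follow the notation of \cite{H}. Let $G$ be a connected complex semi-simple
group with Lie algebra $\g$, root system $\Phi$ and base $\Pi$, and let $\Gamma$
be the lattice of weights of representations of $G$. On $\Q\Phi$ fix a Weyl group
invariant scalar product $(\ ,\ )$ and an alternating form $u$, both with
rational values. The form $u_+=u+(\ ,\ )$ is nondegenerate on every subspace,
because $u_+(\lambda,\lambda)=(\lambda,\lambda)$. Define $\tilde\lambda$ by
$u_+(\tilde\lambda,\mu)=u_+(\mu,\lambda)$ for all $\mu$. Write
$q^x=\exp(-x\hbar/2)$, where $\hbar\in\C$ is such that $q$ is not a root of
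unity. Thus $q^x\neq1$ for rational $x\ne0$. Put
$$
p_+(\lambda,\mu)=q^{u_+(\lambda,\mu)},\qquad q_\alpha=q^{(\alpha,\alpha)/2},
\qquad [n]_\alpha=\frac{q_\alpha^n-q_\alpha^{-n}}{q_\alpha-q_\alpha^{-1}}.
$$

Let $\Omega$ be a lattice between $\Z\Phi$ and the weight lattice. The Hopf
algebra $U=U_p(\g)$ is generated by elements $E_\alpha,F_\alpha$
($\alpha\in\Pi$) and group-like elements $K_\lambda$
($\lambda\in\Omega+\tilde\Omega$) with $K_\lambda K_\mu=K_{\lambda+\mu}$.
Writing $\tK_\lambda=K_{\tilde\lambda}$, we have
\begin{gather*}
K_\lambda E_\beta K_{-\lambda}=p_+(\lambda,\beta)E_\beta,\qquad
K_\lambda F_\beta K_{-\lambda}=p_+(\lambda,\beta)^{-1}F_\beta,\\
[E_\alpha,F_\beta]=\delta_{\alpha\beta}\,
\frac{\tK_\alpha-K_{-\alpha}}{q_\alpha-q_\alpha^{-1}},\\
\Delta E_\alpha=E_\alpha\ot1+\tK_\alpha\ot E_\alpha,\qquad
\Delta F_\alpha=F_\alpha\ot K_{-\alpha}+1\ot F_\alpha .
\end{gather*}
The remaining defining relations are the Serre relations, which we shall not need.

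By a \emph{module} we mean an object of $\catg$, that is, a finite dimensional
$U$-module $M=\bigoplus_{\mu\in\Gamma}M_\mu$ in which $K_\lambda$ acts on $M_\mu$
by $p_+(\lambda,\mu)$. Then $\tK_\lambda$ acts on $M_\mu$ by $p_+(\mu,\lambda)$.
These scalars define operators $K_\lambda$ and $\tK_\lambda$ on $M$ for all
$\lambda\in\Q\Phi$. They lie in the image of $U$, since distinct weights give
distinct characters of $\Omega$. The Hopf algebra $\cpg$ is spanned by the
functions $c_{\xi,m}(z)=\xi(zm)$ on $U$, where $M$ is a module, $\xi\in M^*$ and
$m\in M$. Its product is $c_{\xi,m}c_{\zeta,n}=c_{\xi\ot\zeta,m\ot n}$, and its
coproduct is dual to composition of operators.

Let $\End(M)_\nu$ be the space of operators that add $\nu$ to weights.

\begin{lem}\label{sl2}
Let $\nu\in\Z\Phi$ and $\alpha\in\Pi$ satisfy $(\nu,\alpha)>0$. Then
$[F_\alpha,\,\cdot\,]$ is injective on $\End(M)_\nu$, and
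$[E_\alpha,\,\cdot\,]$ is injective on $\End(M)_{-\nu}$.
\end{lem}

\begin{proof}
Put $m=2(\nu,\alpha)/(\alpha,\alpha)>0$. In any module, $[E_\alpha,F_\alpha]$
acts on vectors of weight $\nu+k\alpha$ by $q^{u(\nu,\alpha)}[m+2k]_\alpha$.
So if $v$ has weight $\nu$ and $F_\alpha v=0$, then
$$
F_\alpha E_\alpha^nv=-q^{u(\nu,\alpha)}[n]_\alpha[m+n-1]_\alpha\,E_\alpha^{n-1}v
\qquad(n\geq1).
$$
The coefficient is nonzero and $E_\alpha$ is nilpotent, so $v=0$. In the same
way $E_\alpha$ is injective on vectors of weight $-\nu$. Now $\End(M)$ is a
module, with weight spaces $\End(M)_\nu$, under each of the actions
$\sum z_{(1)}TS(z_{(2)})$ and $\sum z_{(2)}TS^{-1}(z_{(1)})$. In the first,
$F_\alpha$ sends $T$ to $[F_\alpha,T]K_\alpha$. In the second, $E_\alpha$ sends
$T$ to $[E_\alpha,T]\tK_{-\alpha}$.
\end{proof}

\section{Solving for the 2-cocycle of a disjoint triple}

\begin{defn}
A \emph{disjoint triple} is a bijection $\tau:\Pi_1\to\Pi_2$ between disjoint
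subsets of $\Pi$ that preserves the scalar product. Put $V=\Q\Pi_1$ and denote
the linear extension of $\tau$ to $V$ by $\lambda\mapsto\lambda'$. The form $u$
is \emph{compatible} with the triple if
\begin{equation}\label{compat}
u_+(\lambda',\mu')=u_+(\lambda,\mu)\quad\text{and}\quad u_+(\lambda,\mu')=0
\qquad\text{for all }\lambda,\mu\in V.
\end{equation}
\end{defn}

Fix such data. From now on $\alpha$ and $\beta$ range over $\Pi_1$. We are
looking for a \emph{2-cocycle} on $\cpg$, meaning a convolution invertible
bilinear form $\gamma$ with $\gamma(1,1)=1$ and
\begin{equation}\label{cocycle}
\sum\gamma(a_{(1)},b_{(1)})\,\gamma(a_{(2)}b_{(2)},c)
=\sum\gamma(b_{(1)},c_{(1)})\,\gamma(a,b_{(2)}c_{(2)}).
\end{equation}
It will be given by an operator on $M\ot N$ for each pair of modules.

We begin with the diagonal part. For $\mu,\eta\in\Q\Phi$ define
$\mu^\flat,\eta^\sharp\in V$ by
$$
u_+(\mu^\flat,\lambda)=u_+(\mu,\lambda'),\qquad
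u_+(\lambda,\eta^\sharp)=u_+(\lambda,\eta)\qquad(\lambda\in V).
$$
In particular $(\alpha')^\flat=\alpha^\sharp=\alpha$. Let $D$ act on
$M_\mu\ot N_\eta$ by $p_+(\mu^\flat,\eta^\sharp)$. Then
\begin{equation}\label{D}
D=1\ot K_{\mu^\flat}\ \text{ on }M_\mu\ot N,\qquad
D=\tK_{(\eta^\sharp)'}\ot1\ \text{ on }M\ot N_\eta.
\end{equation}
For $\mu,\nu\in\Z\Pi_1$ put $W_{\mu,\nu}=\End(M)_{\mu'}\ot\End(N)_{-\nu}$. Call
an operator \emph{triangular} if it has the form $D\Theta$, where
$$
\Theta=\sum_{\nu\in\Z^+\Pi_1}\Theta_\nu,\qquad \Theta_\nu\in W_{\nu,\nu},
\qquad\Theta_0=1.
$$
The sum is finite and $\Theta-1$ is nilpotent, so a triangular operator is
invertible. We set $\Theta_\nu=0$ for $\nu\notin\Z^+\Pi_1$.

Applying $\tau$ to the first leg of the coproduct and of its opposite gives
\begin{align*}
e_\alpha&=E_{\alpha'}\ot1+\tK_{\alpha'}\ot E_\alpha,&
\bar e_\alpha&=E_{\alpha'}\ot\tK_\alpha+1\ot E_\alpha,\\
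f_\alpha&=F_{\alpha'}\ot K_{-\alpha}+1\ot F_\alpha,&
\bar f_\alpha&=F_{\alpha'}\ot1+K_{-\alpha'}\ot F_\alpha.
\end{align*}
By the first condition in \eqref{compat} the cross terms cancel in the brackets,
and
\begin{equation}\label{ef}
[e_\alpha,f_\beta]=[\bar e_\alpha,\bar f_\beta]=\delta_{\alpha\beta}\,
\frac{\tK_{\alpha'}\ot\tK_\alpha-K_{-\alpha'}\ot K_{-\alpha}}
{q_\alpha-q_\alpha^{-1}}.
\end{equation}
By the same condition, $\tK_{\alpha'}\ot\tK_\alpha$ and
$K_{-\alpha'}\ot K_{-\alpha}$ commute with every element of $W_{\nu,\nu}$.

Let $B^+(M)\subset\End(M)$ be the algebra generated by the $E_{\alpha'}$ and
$\tK_{\lambda'}$, and let $B^-(M)$ be the algebra generated by the $F_\alpha$ and
$K_\lambda$, where $\lambda\in V$.

\begin{lem}\label{key}
There is exactly one triangular operator $J=J_{M,N}$ on $M\ot N$ such that
$f_\alpha J=J\bar f_\alpha$ for all $\alpha\in\Pi_1$. It lies in
$B^+(M)\ot B^-(N)$.
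\end{lem}

\begin{proof}
For $T\in\End(M\ot N)$ put $d_\alpha T=D^{-1}f_\alpha DT-T\bar f_\alpha$ and
$\partial_\alpha T=D^{-1}e_\alpha DT-T\bar e_\alpha$. By \eqref{ef},
\begin{equation}\label{flat}
\partial_\alpha d_\beta T=d_\beta\partial_\alpha T\qquad
\text{for }T\in\textstyle\bigoplus_\nu W_{\nu,\nu}.
\end{equation}
By \eqref{D} we have $d_\alpha=d^0_\alpha+d^1_\alpha$ and
$\partial_\alpha=\partial^0_\alpha+\partial^1_\alpha$, where
\begin{align*}
d^0_\alpha T&=[F_{\alpha'}\ot1,T],&
d^1_\alpha T&=(\tK_{\alpha'}\ot F_\alpha)T-T(K_{-\alpha'}\ot F_\alpha),\\
\partial^0_\alpha T&=[1\ot E_\alpha,T],&
\partial^1_\alpha T&=(E_{\alpha'}\ot K_{-\alpha})T-T(E_{\alpha'}\ot\tK_\alpha).
\end{align*}
The components of $d_\beta\Theta=0$ in $W_{\nu-\beta,\nu}$ and of
$\partial_\beta\Theta=0$ in $W_{\nu,\nu-\beta}$ are the equations
\begin{align}
d^0_\beta\Theta_\nu&=-X_\beta,&X_\beta&:=d^1_\beta\Theta_{\nu-\beta},\label{F}\\
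\partial^0_\beta\Theta_\nu&=-Y_\beta,&Y_\beta&:=\partial^1_\beta\Theta_{\nu-\beta}.
\label{E}
\end{align}
The lemma asks only for \eqref{F}, but we solve both systems together, by
induction on the height of $\nu$. They hold trivially if $\nu=0$ or
$\nu\notin\Z^+\Pi_1$.

Let $0\neq\nu\in\Z^+\Pi_1$, and let $T$ be the sum of the $\Theta_\mu$ of smaller
height. The components of $d_\beta T$ and $\partial_\beta T$ indexed by $\nu$ are
$X_\beta$ and $Y_\beta$, and those of smaller height vanish by induction. So the
component of \eqref{flat} in $W_{\nu-\beta,\nu-\alpha}$ reads
\begin{equation}\label{XY}
\partial^0_\alpha X_\beta=d^0_\beta Y_\alpha\qquad\text{for all }\alpha,\beta.
\end{equation}
Since $(\nu,\nu)>0$, we can fix $\alpha$ with $(\nu',\alpha')=(\nu,\alpha)>0$. By
Lemma \ref{sl2}, the map $[F_{\alpha'},\,\cdot\,]$ on $\End(M)_{\nu'}$ has a left
inverse $s$, and the map $[E_\alpha,\,\cdot\,]$ on $\End(N)_{-\nu}$ has a left
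inverse $t$. Define
$$
\Theta_\nu=-(1\ot t)Y_\alpha .
$$
As $d^0_\beta$ acts on the first leg only, \eqref{XY} gives, for every $\beta$,
$$
d^0_\beta\Theta_\nu=-(1\ot t)\,d^0_\beta Y_\alpha
=-(1\ot t)\,\partial^0_\alpha X_\beta=-X_\beta .
$$
This is \eqref{F}. Using it and \eqref{XY} once more, we get
$$
d^0_\alpha(\partial^0_\beta\Theta_\nu+Y_\beta)
=-\partial^0_\beta X_\alpha+d^0_\alpha Y_\beta=0 ,
$$
and applying $s\ot1$ yields \eqref{E}. This proves existence.

Equation \eqref{F} forces $\Theta_\nu=-(s\ot1)X_\alpha$, which proves uniqueness.
It also shows inductively that $\Theta_\nu\in\End(M)\ot B^-(N)$, while the
definition of $\Theta_\nu$ shows that $\Theta_\nu\in B^+(M)\ot\End(N)$. By
\eqref{D}, the operator $D$ lies in both algebras as well. Their intersection is
$B^+(M)\ot B^-(N)$.
\end{proof}

\begin{lem}\label{factor}
On a tensor product $L\ot M\ot N$ of modules,
$$
J_{L,M\ot N}=J_{12}J_{13},\qquad J_{L\ot M,N}=J_{23}J_{13},\qquad
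J_{12}J_{23}=J_{23}J_{12}.
$$
\end{lem}

\begin{proof}
Let $H$ be the free algebra on symbols $F_\alpha$ and $K_{-\alpha}$, with the
coproduct given by the same formulas as in $U$. It acts on every module $M$.
Write $M'$ for $M$ with the action through $F_{\alpha'}$ and $K_{-\alpha'}$, so
that $(L\ot M)'=L'\ot M'$. The equations of Lemma \ref{key} say precisely that a
triangular operator, composed with the flip, is an $H$-linear map
$N\ot M'\to M'\ot N$. The composites
\begin{gather*}
M\ot N\ot L'\to M\ot L'\ot N\to L'\ot M\ot N,\\
N\ot L'\ot M'\to L'\ot N\ot M'\to L'\ot M'\ot N
\end{gather*}
of such maps are $H$-linear and correspond to $J_{12}J_{13}$ and $J_{23}J_{13}$.
These operators are triangular for the pairs $(L,M\ot N)$ and $(L\ot M,N)$
respectively, because $p_+(\mu^\flat,\eta^\sharp)$ is a bicharacter. The first
two identities now follow from uniqueness.

The operators $J_{12}$ and $J_{23}$ overlap only in $M$, where they act through
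$B^-(M)$ and $B^+(M)$. These algebras commute. Indeed $[F_\alpha,E_{\beta'}]=0$
because $\Pi_1\cap\Pi_2=\emptyset$, and
$[K_\lambda,E_{\beta'}]=[F_\alpha,\tK_{\lambda'}]=0$ by the second condition in
\eqref{compat}.
\end{proof}

\begin{thm}\label{main}
For every disjoint triple and every compatible form $u$, the formula
$$
\gamma(c_{\xi,m},c_{\zeta,n})=(\xi\ot\zeta)\bigl(J_{M,N}(m\ot n)\bigr)
$$
defines a 2-cocycle on $\cpg$.
\end{thm}

\begin{proof}
By uniqueness, $J$ respects direct sums in each variable. Given finitely many
modules, let $P$ be their direct sum. By Lemma \ref{key}, some $j\in U\ot U$ acts
as $J_{P,P}$, and for all these modules the right hand side equals
$(c_{\xi,m}\ot c_{\zeta,n})(j)$. Hence $\gamma$ is well defined and bilinear.
Since $J^{-1}$ is a polynomial in $J$, it defines a form in the same way, and this
form is the convolution inverse of $\gamma$. On trivial modules $J=1$, so
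$\gamma(1,1)=1$. Finally, Lemma \ref{factor} gives
$$
J_{12}\,J_{L\ot M,N}=J_{12}J_{23}J_{13}=J_{23}J_{12}J_{13}=J_{23}\,J_{L,M\ot N},
$$
and the matrix entries of this identity are \eqref{cocycle}.
\end{proof}

The construction is complete, and it remains to compare it with the formula in
\cite{H}. Let $U(\frakb_1^+)$ be generated by the $E_\alpha,\tK_\lambda$ and
$U(\frakb_1^-)$ by the $F_\alpha,K_\lambda$, with $\lambda\in V$. The skew pairing
between them is determined by the rules\footnote{These are the multiplication
rules stated in the proof of \cite[Lemma 3.4]{H}. The values on group-like
elements displayed in \cite{H} belong to the convolution inverse of this pairing.
Using that pairing throughout replaces $\gamma$ by $\gamma^{-1}$, which satisfies
the mirror image of \eqref{cocycle}.}
\begin{gather*}
\langle xz\mid y\rangle=\sum\langle x\mid y_{(1)}\rangle\langle z\mid y_{(2)}\rangle,
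\qquad
\langle x\mid yw\rangle=\sum\langle x_{(2)}\mid y\rangle\langle x_{(1)}\mid w\rangle,\\
\langle\tK_\lambda\mid K_\mu\rangle=p_+(\mu,\lambda),\quad
\langle E_\alpha\mid F_\beta\rangle=\frac{\delta_{\alpha\beta}}{q_\alpha-q_\alpha^{-1}},
\quad
\langle E_\alpha\mid K_\mu\rangle=\langle\tK_\lambda\mid F_\beta\rangle=0.
\end{gather*}
If $x$ is an expression in the $E_\alpha$ and $\tK_\lambda$, let $x'$ be the same
expression in the $E_{\alpha'}$ and $\tK_{\lambda'}$. Given $a,b\in\cpg$, Hodges
writes $b$ as $\langle x\mid\cdot\,\rangle$ on $U(\frakb_1^-)$ and writes
$z\mapsto a(z')$ as $\langle\,\cdot\mid y\rangle$ on $U(\frakb_1^+)$. He assigns to
$(a,b)$ the value $\langle x\mid y\rangle$, which is $a(x')$. (He tests these
identities only on integral exponents. This makes no difference, since the
characters of $V$ that occur remain distinct on $\Z\Pi_1$.) The next result shows
that this value is $\gamma(a,b)$, so that Theorem \ref{main} gives
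\cite[Theorem 3.5]{H}.

\begin{prop}\label{compare}
Let $b$ be a linear form on $\End(N)$ that agrees with
$\langle x\mid\cdot\,\rangle$ on $U(\frakb_1^-)$. Then
$(1\ot b)(J_{M,N})=x'$ on $M$.
\end{prop}

\begin{proof}
For polynomials $z$ in the $E_\alpha$ and $y$ in the $F_\alpha$, the rules give
$\langle\tK_\lambda z\mid K_\mu y\rangle=p_+(\mu,\lambda)\langle z\mid y\rangle$.
Write $x=\sum_\lambda\tK_\lambda x_\lambda$ with $x_\lambda$ polynomial in the
$E_\alpha$. Put $b_\lambda=b(\pi_\lambda\,\cdot\,)$, where $\pi_\lambda$ projects
$N$ onto the sum of the $N_\eta$ with $\eta^\sharp=\lambda$. Evaluating on
$K_\mu y$ and using independence of characters, we find
$b_\lambda(y)=\langle x_\lambda\mid y\rangle$. By \eqref{D},
$(1\ot b)J=\sum_\lambda\tK_{\lambda'}\,(1\ot b_\lambda)\Theta$. It therefore
suffices to prove the following claim: if $z$ is a polynomial in the $E_\alpha$
and $b(y)=\langle z\mid y\rangle$ for all polynomials $y$ in the $F_\alpha$, then
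$(1\ot b)\Theta_\nu=z_\nu'$, where $z_\nu$ is the part of $z$ of degree $\nu$.

The claim is clear for $\nu=0$. Summing over the factorizations $z=vE_\alpha w$ of
a monomial, and extending linearly, put
$$
r_\alpha z=\sum\frac{p_+(\alpha,\deg w)^{-1}}{q_\alpha-q_\alpha^{-1}}\,vw,\qquad
l_\alpha z=\sum\frac{p_+(\deg v,\alpha)^{-1}}{q_\alpha-q_\alpha^{-1}}\,vw.
$$
The rules give $\langle z\mid yF_\alpha\rangle=\langle r_\alpha z\mid y\rangle$ and
$\langle z\mid F_\alpha y\rangle=\langle l_\alpha z\mid y\rangle$. So the pairs
$(b(\,\cdot\,F_\alpha),r_\alpha z)$ and $(b(F_\alpha\,\cdot\,),l_\alpha z)$ again
satisfy the hypothesis. Applying $1\ot b$ to \eqref{F} and using induction on the
height, we get
$$
[F_{\alpha'},(1\ot b)\Theta_\nu]
=(r_\alpha z_\nu)'K_{-\alpha'}-\tK_{\alpha'}(l_\alpha z_\nu)'
=[F_{\alpha'},z'_\nu],
$$
the last step being the Leibniz rule. Choose $\alpha$ with $(\nu,\alpha)>0$ and
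apply Lemma \ref{sl2}.
\end{proof}

\begin{ex}[Cremmer-Gervais $SL(3)$]
Take $\Pi=\{\alpha_1,\alpha_2\}$ of type $A_2$ with $(\alpha_i,\alpha_i)=2$, and
let $\tau\alpha_1=\alpha_2$. Condition \eqref{compat} forces
$u(\alpha_1,\alpha_2)=-(\alpha_1,\alpha_2)$, and $D$ acts on $M_\mu\ot N_\eta$ by
$q^{u_+(\mu,\alpha_2)u_+(\alpha_1,\eta)/2}$. Substituting
$\Theta_{n\alpha_1}=c_nE_{\alpha_2}^n\ot F_{\alpha_1}^n$ in \eqref{F} gives
$[n]_{\alpha_1}c_n=q^{n-1}(q-q^{-1})c_{n-1}$. Hence
$$
J=D\sum_{n\geq0}\frac{q^{n(n-1)/2}(q-q^{-1})^n}{[n]_{\alpha_1}!}\,
E_{\alpha_2}^n\ot F_{\alpha_1}^n ,
$$
a $q$-exponential twist of the kind written down in \cite{KM}. In \cite{H} the
twisted Hopf algebra is identified with that of Cremmer and Gervais.
\end{ex}

\end{document}
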